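# Deep Neural Nets Break Replica Symmetry at Low Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A randomly initialized multilayer perceptron (MLP) defines an energy landscape on its inputs. Winer and Hanin studied the associated Gibbs measure by the replica method. They found numerically that shallow ReLU and tanh networks are replica symmetric, while sine networks are not. We prove that ReLU networks of every depth and all width ratios break replica symmetry at all sufficiently low temperatures. The same holds for leaky ReLU, GELU and softplus, and for tanh with at least two hidden layers. With one hidden layer we prove it for tanh when the ratio of width to input dimension exceeds two, and for sine when it is at least one. The main step shows that concentration of the overlap forces the de Almeida–Thouless inequality in the last hidden layer, whatever the earlier layers are. The proof counts outlying eigenvalues of a random matrix. It uses no replica trick, no free energy formula and no perturbation of the Hamiltonian.

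## 1 Introduction

Let $H(x;\theta)$ be the output of an MLP with random weights $\theta$. Winer and Hanin [1] fix the weights and study the Gibbs measure $\exp(-\beta H_{\rm tot})$ on inputs, where

$$H_{\rm tot}(x;\theta)=\frac1{2\beta}|x|^2+H(x;\theta).\tag{1}$$

For large $\beta$ this measure lives on inputs with extreme outputs, like those sought in feature visualization. Its geometry is described by the overlap of two independent samples, called replicas. If the overlap concentrates, the samples form one cluster and the model is *replica symmetric*. This leads to the following

> **Question:** *Do the extreme inputs of a random neural network form a single cluster?*

The paper [1] derives saddle point equations for the overlaps and solves them numerically. At the temperatures tested, the answer is yes for ReLU and tanh and no for sine. We show that at low temperature the answer is no for all three, in the ranges of depth and width listed below.

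- **A stability inequality at every depth and temperature** (Theorem 1). If the overlap entering the last hidden layer concentrates, then that layer follows the replica symmetric prediction of [1] and satisfies the additional inequality (5). The earlier layers can be arbitrary.

- **Replica symmetry breaking** (Theorem 2). For all sufficiently large $\beta$, the thermal variance of this overlap stays bounded away from zero as the widths grow. This holds for:
  - ReLU and its common variants, at every depth and all width ratios;
  - tanh with at least two hidden layers, at all width ratios;
  - tanh with one hidden layer, when the width ratio exceeds two;
  - sine with one hidden layer, when the width ratio is at least one.

Thus the symmetry breaking seen in [1] for sine is real, and the replica symmetry seen there for ReLU ends at a positive temperature.

## 2 Related Literature

The stability condition for a replica symmetric saddle point is due to de Almeida and Thouless [2]. Its perceptron form, which is (5), goes back to Gardner and Derrida [3]. Bouten [4] observed that a gap in the predicted distribution of local fields violates it, and Section 4 builds on his observation. These works use the replica method. For the Sherrington–Kirkpatrick model, Toninelli [5] proved that the replica symmetric formula fails beyond the instability, using Guerra's bound on the free energy.

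The rigorous theory of a single layer advanced considerably in 2026. Variational formulas for the free energy of Ising and spherical perceptrons are proved in [6, 7], and for a class of bipartite perceptrons in [8]. Upper bounds valid for arbitrary priors on a sphere are proved in [9]. Montanari and Zhou [10] give a criterion for replica symmetry of a related variational problem. These works treat one layer of weights. Our statements concern the overlap of the unperturbed Gibbs measure. To our knowledge they are the first proofs of replica symmetry breaking for (1) with more than one hidden layer.

Several of our tools are standard. We use the cavity method as in Talagrand [11], the Gaussian approximation of random projections [12], and the resolvent calculation of Silverstein and Bai [13]. Section 3.5 is a form of the stochastic stability of Aizenman and Contucci [14]. Controlling Hessian spectra uniformly by a union bound is an idea of Subag [15], and the outliers of Section 3.3 are of the type found by Baik, Ben Arous and Péché [16].

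### Plan of the Paper

Section 3 defines the model, states both theorems and proves the stability inequality. Section 4 develops its consequences at low temperature and treats ReLU. Section 5 treats tanh and sine, and Section 6 lists what remains open. The appendices contain a random matrix estimate and a priori bounds.

## 3 The Cavity Method and Multilayer Perceptrons

### 3.1 The Network and Its Overlaps

As in [1], set

$$y^{(0)}=x,\qquad y^{(\ell)}=\sigma\big(W^{(\ell)}y^{(\ell-1)}\big)\quad(1\le\ell\le L),\qquad H=W^{(L+1)}\cdot y^{(L)}.$$

The matrix $W^{(\ell)}$ has size $N^{(\ell)}\times N^{(\ell-1)}$ and independent $\mathcal N(0,1/N^{(\ell-1)})$ entries. The output weights are independent standard Gaussians. Each ratio $N^{(\ell)}/N$, $0\le\ell\le L$, has a positive finite limit as $N\to\infty$.

We focus on the last hidden layer and abbreviate

$$n=N^{(L-1)},\quad p=N^{(L)},\quad \alpha=\lim p/n,\quad y=y^{(L-1)},\quad W=W^{(L)},\quad a=-W^{(L+1)}.$$

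Let $w_i$ be the rows of $W$, and put $z_i=w_i\cdot y$. Let $\nu$ be the law of $y$ for a standard Gaussian input, given the earlier weights. The Gibbs law of $y$ is then

$$G(dy)\propto\exp\Big(\beta\sum_{i\le p}a_i\sigma(z_i)\Big)\nu(dy).\tag{2}$$

We write $\langle\cdot\rangle$ for averages over independent replicas $y^1,y^2,\dots$ from $G$, and $\mathbb E$ for the disorder average. Let $m=\langle y\rangle$, let $\Gamma$ be the covariance matrix of $G$, and put $q_N=|m|^2/n$ and $c_N=\operatorname{Tr}\Gamma/n$. The overlap and its thermal variance are

$$Q_{12}=\frac{y^1\cdot y^2}{n},\qquad V_N=\mathbb E\big\langle(Q_{12}-\langle Q_{12}\rangle)^2\big\rangle.\tag{3}$$

The replica symmetric ansatz of [1] requires $V_N\to0$.

That ansatz describes a single neuron as follows. Given $q,c\ge0$, draw $h\sim\mathcal N(0,q)$ and $a\sim\mathcal N(0,1)$ independently. Then draw $z,z^1,z^2,\dots$ independently from

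$$\pi_{h,a}(dz)=\frac{e^{\beta a\sigma(z)}\,\mathcal N(h,c)(dz)}{\phi_c(h,a)},\tag{4}$$

where $\phi_c(h,a)$ is the normalizing constant. We write $\mathsf E$ for expectation in this scalar model. For $c>0$, let $T(h,a)$ be the mean of $\pi_{h,a}$ and put

$$v(h,a)=\partial_hT=\frac{\operatorname{Var}_{\pi_{h,a}}(z)}{c}>0.$$

Throughout, $g$ denotes a standard Gaussian and $C$ a constant that may change from line to line.

### 3.2 Main Results

**Theorem 1.** *Let $\sigma$ be Lipschitz, and suppose that the law of $\sigma(tg)$ determines $t\ge0$. Fix $\beta>0$ and $K<\infty$. In (2), let $\nu$ be any random probability measure on $\{|y|^2\le Kn\}$ that is independent of $(W,a)$. Suppose that along a subsequence $V_N\to0$ and $(q_N,c_N)$ converges in law to a possibly random pair $(q,c)$. Then, along this subsequence:*

*(i) $\mathbb E\big\langle\big|\,|y-m|^2/n-c_N\big|\big\rangle\to0$.*

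*(ii) Let $f$ be continuous, of polynomial growth, and zero for large $|a|$. With $\mathsf E$ evaluated at $(q_N,c_N)$,*
$$\mathbb E\Big\langle\Big|\frac1p\sum_if(z_i^1,\dots,z_i^k,a_i)-\mathsf Ef(z^1,\dots,z^k,a)\Big|\Big\rangle\to0.$$

*(iii) Almost surely on $\{c>0\}$,*
$$\boxed{\ \alpha\,\mathsf E\,(v-1)^2\le1.\ }\tag{5}$$

Since $\nu$ is arbitrary, the earlier layers may have any architecture and may be trained, provided they are independent of $(W,a)$ and obey the norm bound.

**Theorem 2.** *Fix the depth and the limiting width ratios of the MLP. Assume one of the following.*

*(a) $L\ge1$, $\sigma$ is Lipschitz, and $\sigma(t)-\max(t,\kappa t)$ is bounded for some $\kappa\in[0,1)$.*

*(b) $L\ge2$, and $\sigma$ is Lipschitz, bounded and strictly increasing.*

*(c) $L=1$, $\sigma=\tanh$ and $\alpha>2$.*

*(d) $L=1$, $\sigma=\sin$ and $\alpha\ge1$.*

*Then there is $\beta_0<\infty$ such that $\liminf_{N\to\infty}V_N>0$ for every $\beta\ge\beta_0$.*

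Case (a) includes ReLU, leaky ReLU, ELU, GELU, SiLU and softplus. All four cases meet the assumption on $\sigma$ in Theorem 1. In (a), the upper tail of $\sigma(tg)$ determines $t$. In (b) and (c), $\sigma$ is injective. In (d), $\sin^2(tg)$ has mean $(1-e^{-2t^2})/2$.

### 3.3 Warmup: Too Many Outliers

We first describe the proof of (5) informally. Suppose the overlap concentrates and (5) fails. One can then choose weights $D_i$ so that a difference of two replicas has a positive fraction of its norm on eigenvectors of $\sum_iD_iw_iw_i^T$ lying above the bulk spectrum. Differences of independent replicas are nearly orthogonal, so there must be unboundedly many such outliers.

On the other hand, $k$ outliers cost probability $e^{-\text{const}\cdot kn}$, and there are essentially only $e^{Cn}$ choices of weights. So the number of outliers is bounded, even when the weights depend on $W$. The precise statement, proved in Appendix A, is the following.

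**Lemma 3.** *Fix $b_-<b_+<\mu$ with $\mu>0$, and fix $\varepsilon>0$. There is a constant $k_0$ such that, with probability tending to one, for all $D\in[b_-,b_+]^p$ simultaneously, the matrix $\sum_iD_iw_iw_i^T$ has at most $k_0$ eigenvalues above*
$$\mu+\frac1n\sum_i\frac{\mu D_i}{\mu-D_i}+\varepsilon.$$

### 3.4 Removing One or Two Neurons

For the rest of Section 3 we assume the hypotheses of Theorem 1. The symbol $o(\cdot)$ is meant in probability. The thermal variance in (3) equals $(\operatorname{Tr}\Gamma^2+2m\cdot\Gamma m)/n^2$, which lies between $\|\Gamma\|^2/n^2$ and $2K\|\Gamma\|/n$. So $V_N\to0$ is equivalent to $\|\Gamma\|=o(n)$.

For a set $S$ of one or two neurons, let $G_S$ be the Gibbs measure with those neurons deleted. A subscript $S$ marks quantities computed from $G_S$. Put

$$e_S(y)=\exp\Big(\beta\sum_{i\in S}a_i\sigma(z_i)\Big),\qquad r_S=\frac{e_S}{\langle e_S\rangle_S}=\frac{dG}{dG_S}.$$

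Fix a number of replicas. Let $\mathbb P$ and $\mathbb P_S$ be the joint laws of disorder and replicas when the replicas come from $G$ and $G_S$ respectively. Then $d\mathbb P/d\mathbb P_S=\prod_br_S(y^b)$. Let $\mathcal F_S$ be generated by $\nu$, the replicas and the neurons outside $S$. Under $\mathbb P_S$, the pairs $(w_i,a_i)_{i\in S}$ are independent of $\mathcal F_S$.

Each $w_i\cdot y$ has variance at most $K$, the function $\sigma$ grows at most linearly, and $1/\langle e_S\rangle_S\le\langle1/e_S\rangle_S$. So, given $\mathcal F_S$ and values $|a_i|\le A$ for $i\in S$, the density $d\mathbb P/d\mathbb P_S$ and its reciprocal have all moments bounded by constants depending on $A$. This has two consequences:

- convergence to zero in probability is the same under $\mathbb P$ and $\mathbb P_S$;
- polynomials in the Gaussian projections of $w_i$ used below are uniformly integrable once $|a_i|\le A$.

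The mean square of $(y^1-y^2)\cdot(y^3-y^4)$ under $G$ is $4\operatorname{Tr}\Gamma^2$. So this variable is $o(n)$ under $\mathbb P$, and hence under $\mathbb P_S$. Also $m-m_S=\langle r_S(y)(y-m_S)\rangle_S$ gives $|m-m_S|^2\le\|\Gamma_S\|\langle r_S^2\rangle_S$. Therefore

$$\|\Gamma_S\|=o(n),\qquad|m-m_S|^2=o(n).\tag{6}$$

Let $\rho$ be the law of $u(y)=|y-m|^2/n$ under $G$, and define $u_S,\rho_S$ likewise. For $i\in S$ put $h_i=w_i\cdot m_S$, and let the $g_i$ be independent standard Gaussians. For continuous $f$ of at most exponential growth,

$$\big\langle f((z_i)_{i\in S},u_S(y))\big\rangle_S=\int\mathbb E_g\,f\big((h_i+\sqrt u\,g_i)_{i\in S},u\big)\,\rho_S(du)+o(1).\tag{7}$$

To prove this, write the squared difference as an average over two replicas and integrate out $(w_i)_{i\in S}$. The integrand is a continuous function of the Gram matrix of $m_S/\sqrt n$, $(y^1-m_S)/\sqrt n$ and $(y^2-m_S)/\sqrt n$. It vanishes when this matrix is diagonal, and by (6) the off-diagonal entries tend to zero. By conditioning, $f$ may also depend on $(a_i)_{i\in S}$.

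### 3.5 The Self-Overlap and the Law of a Neuron

We now prove (i) and (ii). Write $h_i=w_i\cdot m_{\{i\}}$. The vector $m_{\{1\}}-m_{\{1,2\}}$ is independent of $w_1$ and has norm $o(\sqrt n)$. So $h_1=w_1\cdot m_{\{1,2\}}+o(1)$, and likewise for $h_2$. By exchangeability and a second moment computation, the empirical measure of the pairs $(h_i,a_i)$ approaches $\mathcal N(0,q_N)\otimes\mathcal N(0,1)$.

Take a joint subsequential limit of $(q_N,h_1,a_1,\rho,\rho_{\{1\}})$, and call it $(q,h,a,\rho,\rho')$. Since $\rho$ is a symmetric function of the neurons, the law of large numbers just proved shows that $\rho$ is independent of $(h,a)$ given $q$. By construction, so is $\rho'$. Moreover, (6) and (7) give

$$\rho(du)=\frac{\phi_u(h,a)\,\rho'(du)}{\int\phi_{u'}(h,a)\,\rho'(du')}.$$

Given $q$, the law of the right side is therefore the same for almost all $(h,a)$. By continuity it is the same on the whole support of $(h,a)$, which contains the line $h=0$. At $a=0$ the right side equals $\rho'$. Hence, for every $a$, reweighting by $f(u)=\phi_u(0,a)$ preserves the law of $\rho$. In particular,

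$$\mathbb E\,\frac{\int f^2\,d\rho}{\int f\,d\rho}=\mathbb E\int f\,d\rho .$$

This forces $f$ to have zero variance under $\rho$. Apply it to all rational $a$. The moment generating function of $\sigma(\sqrt u\,g)$ is then constant in $u$ on the support of $\rho$. By the assumption on $\sigma$, the measure $\rho$ is a point mass, which proves (i).

It follows that $u_S(y)=c_N+o(1)$ under both $\mathbb P$ and $\mathbb P_S$. By (7),

$$\frac{d\mathbb P}{d\mathbb P_S}=\prod_{i\in S}\prod_b\frac{e^{\beta a_i\sigma(z_i^b)}}{\phi_{c_N}(h_i,a_i)}+o(1).\tag{8}$$

Here $(q_N,c_N)$ is $\mathcal F_S$-measurable up to $o(1)$. Under $\mathbb P_S$ and given $\mathcal F_S$, the vectors $(h_i,z_i^1-h_i,z_i^2-h_i,\dots)$, $i\in S$, are independent Gaussians with covariance $\operatorname{diag}(q_N,c_N,c_N,\dots)+o(1)$. So under $\mathbb P$ the neurons in $S$ are asymptotically independent copies of the scalar model (4). Expanding the square of the difference in (ii) and using exchangeability proves (ii).

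### 3.6 The Stability Inequality

Fix $k\ge1$ and a continuous, compactly supported function $\tau:\mathbb R^2\to(-1,\infty)$. In the scalar model, let $\hat z$ be the average of $z^3,\dots,z^{k+2}$, and write $\tau=\tau(\hat z,a)$.

**Proposition 4.** *Almost surely on $\{c>0\}$, if $\alpha\mathsf E\tau^2<1$ then $\alpha\mathsf E[\tau(v-1)]<1$.*

*Proof.* Put $D=\tau/(1+\tau)$. This function is bounded, and its supremum $b$ lies in $[0,1)$. Take $k+2$ replicas and let $\hat y$ be the average of the *auxiliary* replicas $y^3,\dots,y^{k+2}$. Define

$$D_i=D(w_i\cdot\hat y,a_i),\qquad M=\sum_iD_iw_iw_i^T,\qquad X=\frac{y^1-y^2}{\sqrt2}.$$

Define the spectral measure $\xi_N$ by $\int f\,d\xi_N=X\cdot f(M)X/n$. Along a further subsequence, $(q_N,c_N,\xi_N)$ converges in law to some $(q,c,\xi)$. Let $\bar\xi$ be the conditional expectation of $\xi$ given $(q,c)$. Put

$$\mathcal S(\omega)=\int\frac{\bar\xi(dt)}{\omega-t},\qquad\Omega(\mu)=\mu+\alpha\,\mathsf E\frac{\mu D}{\mu-D}\quad(\mu>b).$$

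*Step 1: the support of $\bar\xi$.* Fix $\mu>b$ and $\varepsilon>0$. Let $\Pi$ project onto the eigenvectors of $M$ above the threshold of Lemma 3. With high probability, $\Pi$ has rank at most $k_0$. It depends only on the disorder and the auxiliary replicas. Averaging over $y^1,y^2$ therefore gives

$$\langle|\Pi X|^2\rangle=\operatorname{Tr}(\Pi\Gamma)\le k_0\|\Gamma\|=o(n).$$

By (ii), the threshold converges to $\Omega(\mu)+\varepsilon$. Hence, almost surely,

$$\operatorname{supp}\bar\xi\subset(-\infty,\Omega(\mu)]\quad\text{for all rational }\mu>b.\tag{9}$$

*Step 2: the trace of the resolvent.* Fix a constant $\Lambda>1+\sqrt\alpha$, so that $\mathcal G=\{\|W\|\le\Lambda\}$ has probability tending to one. Take a large fixed real $\omega$, and on $\mathcal G$ put

$$R=(\omega-M)^{-1},\qquad R_i=(\omega-M+D_iw_iw_i^T)^{-1},\qquad\gamma_N=\operatorname{Tr}R/n.$$

For large $\omega$ we have $1/\gamma_N\in[\omega/2,3\omega/2]$ and $|D_i\,w_i\cdot R_iw_i|\le1/2$. The Sherman–Morrison formula gives

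$$Rw_i=\frac{R_iw_i}{1-D_i\,w_i\cdot R_iw_i}.$$

The matrix $R_i$ is $\mathcal F_{\{i\}}$-measurable. This is the reason for defining the weights through sampled replicas. Thus $w_i\cdot R_iw_i=\gamma_N+o(1)$ under $\mathbb P_{\{i\}}$, and hence under $\mathbb P$. The identity $\operatorname{Tr}[(\omega-M)R]=n$ and (ii) now give $\Omega(1/\gamma_N)=\omega+o(1)$. For large $\omega$ we have $\Omega'\ge1/2$ on $[\omega/2,\infty)$. So $\gamma_N\to1/\mu$, where $\mu$ is the large solution of $\Omega(\mu)=\omega$.

*Step 3: the resolvent in the direction $X$.* Expanding $X\cdot(\omega-M)RX$ gives

$$\frac{|X|^2}n=\omega\,\frac{X\cdot RX}n-\frac1n\sum_i\frac{D_i\,(w_i\cdot X)(w_i\cdot R_iX)}{1-D_i\,w_i\cdot R_iw_i}.\tag{10}$$

The left side is $c_N+o(1)$. Multiply by $1_{\mathcal G}$ and by a continuous function of $(q_N,c_N)$ with compact support in $\{c>0\}$, and take expectations. By exchangeability it suffices to evaluate the term $i=1$, whose denominator is $1-D_1/\mu+o(1)$.

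We do this under $\mathbb P_{\{1\}}$, using (8). Since $D_1$ vanishes for large $|a_1|$, the term is uniformly integrable, and we may replace $\mathcal G$ by the same event for $W$ without its first row. The vector $Y=R_1X$ is then $\mathcal F_{\{1\}}$-measurable, with norm $O(\sqrt n)$.

Given the disorder and the auxiliary replicas, $X$ is centered with covariance $\Gamma_{\{1\}}$. By (6), $Y\cdot m_{\{1\}}=X\cdot R_1m_{\{1\}}$ is $o(n)$, and so is $Y\cdot y^j$ for each $j\ge3$. The limiting Gaussian regression, given $\mathcal F_{\{1\}}$, is therefore

$$w_1\cdot Y=\sum_{j=1,2}\frac{Y\cdot(y^j-m_{\{1\}})}{nc}\,(z^j-h)+\zeta,$$

where $\zeta$ is centered and independent of $h$, $a$ and all the $z^j$.

The density (8) does not involve $\zeta$. It makes the $z^j$ independent with variance $cv$, given $(h,a)$. Now $w_1\cdot X=(z^1-z^2)/\sqrt2$, while $D_1$ depends only on $a$ and $z^3,\dots,z^{k+2}$. So the conditional mean of $(w_1\cdot X)(w_1\cdot Y)$ given $(h,a,D_1)$ is $v\,X\cdot Y/n$.

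Finally, $X\cdot Y/n=X\cdot RX/n+o(1)$ by Sherman–Morrison. The limiting density (8) has conditional mean one, so bounded $\mathcal F_{\{1\}}$-measurable variables have the same limiting expectations under $\mathbb P$ and $\mathbb P_{\{1\}}$. Thus (10) becomes

$$c=\mathcal S(\omega)\Big(\omega-\alpha\mathsf E\frac{\mu Dv}{\mu-D}\Big),$$

that is,

$$c=\mathcal S(\Omega(\mu))\Big(\mu-\alpha\,\mathsf E\frac{\mu D\,(v-1)}{\mu-D}\Big).\tag{11}$$

Almost surely on $\{c>0\}$ this holds for all large rational $\omega$, and hence for all large $\mu$.

*Step 4: continuation to $\mu=1$.* The derivative $\Omega'(\mu)=1-\alpha\mathsf E[D^2/(\mu-D)^2]$ is nondecreasing. Since $D/(1-D)=\tau$, we have $\Omega'(1)=1-\alpha\mathsf E\tau^2$. If this is positive, then $\Omega$ is strictly increasing on $[\mu_1,\infty)$ for some rational $\mu_1\in(b,1)$.

By (9), the right side of (11) is real analytic on $(\mu_1,\infty)$, so (11) holds on that whole interval. At $\mu=1$ it reads

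$$c=\mathcal S(\Omega(1))\,\big(1-\alpha\mathsf E[\tau(v-1)]\big).$$

Here $\mathcal S(\Omega(1))\ge0$ by (9), and $c>0$. So the last factor is positive. ∎

*Proof of Theorem 1(iii).* Suppose (5) fails at a point of the support of $(q,c)$ with $c>0$. At that point, choose a continuous, compactly supported cutoff $0\le\psi(h,a)\le1$ with

$$J=\alpha\mathsf E[\psi\,(v-1)^2]>1.$$

Pick $t\in(J^{-1},J^{-1/2})$ and let $f=t\psi\,(v-1)$. Then

$$f>-1,\qquad\alpha\mathsf Ef^2\le t^2J<1,\qquad\alpha\mathsf E[f(v-1)]=tJ>1.$$

We have $\partial_hT>0$ and $|T-h|\le\beta c|a|\operatorname{Lip}(\sigma)$. So $(h,a)\mapsto(T,a)$ is a homeomorphism of $\mathbb R^2$, and we can define $\tau$ by $\tau(T(h,a),a)=f(h,a)$.

As $k\to\infty$, $\hat z\to T$ almost surely. For large $k$ we therefore have $\alpha\mathsf E\tau^2<1$ and $\alpha\mathsf E[\tau(v-1)]>1$. With $\tau$ and $k$ fixed, both strict inequalities persist on a neighborhood of the chosen point. That neighborhood has positive probability, which contradicts Proposition 4. ∎

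## 4 Low Temperature and ReLU Networks

### 4.1 What Replica Symmetry Would Require

We need two a priori bounds, proved in Appendix B.

**Lemma 5.** *In each case of Theorem 2 there are $C,c_0>0$, independent of $\beta$, such that the following hold for large $\beta$.*

1. *Restricting $\nu$ to $\{|y|^2\le Kn\}$, with $K=C\beta^2$, does not change the limits of $V_N$, $q_N$ and $c_N$. In case (b) one may take $K=C$.*
2. *$\liminf_N\beta\,\mathbb Ec_N\ge c_0$. In case (a), $\liminf_N\mathbb Ec_N\ge c_0$.*

Suppose that Theorem 2 fails. Then there is a sequence $\beta\to\infty$, at each term of which $V_N\to0$ along some subsequence of $N$. Apply Theorem 1 and Lemma 5. For each such $\beta$ we can select a pair $(q,c)$ which, with $s^2=q+c$, satisfies

$$\alpha\mathsf E(v-1)^2\le1,\qquad\mathsf Ez^2\le Cs^2,\qquad s^2\le K,\qquad\beta c\ge c_0,\tag{12}$$

and also $c\ge c_0$ in case (a). The second inequality follows from Theorem 1(ii) and $\sum_i\langle z_i^2\rangle\le\|W\|^2n(q_N+c_N)$.

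We will show that no such sequence exists. From now on, limits are taken as $\beta\to\infty$, and we pass to subsequences freely.

The measure $\pi_{h,a}$ maximizes $\beta a\int\sigma\,d\pi-\mathrm{KL}(\pi\,|\,\mathcal N(h,c))$. Comparing it with $\mathcal N(r,c)$ gives, for every real $r$,

$$a\int\sigma\,d\pi_{h,a}\ \ge\ a\,\mathbb E_g\sigma(r+\sqrt c\,g)-\frac{(r-h)^2}{2\beta c}.\tag{13}$$

### 4.2 Stability Forbids Jumps

**Lemma 6.** *Let $\Phi_j$ be smooth convex functions on $\mathbb R$. Suppose that, up to additive constants, they converge pointwise to $\Phi(\eta)=\sup_t\,(\eta t-\Psi(t))$, where $\Psi$ is lower semicontinuous and superlinear. If $\Phi_j''$ is bounded in $L^2_{\rm loc}$, then $\Psi$ is convex.*

*Proof.* The derivatives $\Phi_j'$ are locally bounded by convexity, and locally uniformly $\frac12$-Hölder by Cauchy–Schwarz. So $\Phi$ is $C^1$. If $\Psi$ were not convex, its convex envelope would be affine on some interval, and $\Phi$ would have a corner at the corresponding slope. ∎

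To apply the lemma, rescale by

$$t=\frac zs,\qquad\eta=\frac hs,\qquad\varepsilon=\frac c{s^2},\qquad U_\beta(t)=\frac{\beta c}{s^2}\,\sigma(st).$$

For fixed $a$, define

$$\Phi_\beta(\eta)=\varepsilon\log\int\exp\Big(\frac{\eta t-t^2/2+aU_\beta(t)}{\varepsilon}\Big)dt.$$

Then $\Phi_\beta''=v$. Suppose that $\varepsilon\to0$ and that $U_\beta\to U$ locally uniformly, with a uniform linear growth bound. Laplace's method gives the convergence required in Lemma 6, with $\Psi(t)=t^2/2-aU(t)$.

Since $\eta\sim\mathcal N(0,1-\varepsilon)$, (12) and Fatou's lemma give the $L^2_{\rm loc}$ bound along a subsequence, for almost every $a$. So $t^2/2-aU(t)$ is convex for almost every $a$. Letting $a\to\pm\infty$, we conclude:

$$\text{if }\varepsilon\to0\text{ and }U_\beta\to U,\text{ then }U\text{ is affine.}\tag{14}$$

### 4.3 Proof of Theorem 2(a)

Here $\sigma(t)\ge t-C$. For $a>0$, take $r=h+\beta ac$ in (13). This gives

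$$\int\sigma\,d\pi_{h,a}\ge h-C+\beta ac/2.$$

Average over $h$ and over $a\in[1,2]$, and use $\mathsf Ez^2\le Cs^2$. The result is $\beta c\le C(1+s)$.

Since $c\ge c_0$, it follows that $s\to\infty$ and $\varepsilon\le C/(\beta s)\to0$. Since also $s\le C\beta$, the ratio $\beta c/s$ converges along a subsequence to some $\chi\in(0,\infty)$. Hence

$$U_\beta(t)=\frac{\beta c}s\cdot\frac{\sigma(st)}s\longrightarrow\chi\max(t,\kappa t).$$

The limit is not affine, which contradicts (14). ∎

## 5 Networks With Bounded Activations

In cases (b)–(d), the scale $s$ is bounded below. To see this, suppose $s\to0$ and choose $r$ with $\sigma(r)>\sigma(0)$. Since $\beta c\ge c_0$, (13) gives

$$\liminf\int\sigma\,d\pi_{h,a}\ge\sigma(r)-\frac{r^2}{2c_0a}>\sigma(0)$$

for large $a$. This contradicts $\mathsf Ez^2\le Cs^2\to0$.

### 5.1 Deep Sigmoidal Networks: Proof of Theorem 2(b)

In this case $s$ is also bounded above. Suppose $\beta c\to\infty$. Then (13), with $r$ arbitrarily large, shows that $\int\sigma\,d\pi_{h,a}\to\sup\sigma$ for $a>0$. Since $\sigma$ is strictly increasing, $z\to+\infty$ in probability on $\{a>0\}$. This contradicts $\mathsf Ez^2\le Cs^2$.

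So we may assume $\beta c\to\chi\in(0,\infty)$ and $s\to s_*\in(0,\infty)$. Then $\varepsilon\to0$ and $U_\beta\to\chi s_*^{-2}\sigma(s_*\,\cdot)$. The limit is bounded and nonconstant, which contradicts (14). ∎

### 5.2 The Input Equations for One Hidden Layer

For $L=1$ and $\sigma=\tanh$ or $\sin$, the pair $(q,c)$ can be taken to satisfy also

$$c=1+\alpha\mathsf E(v-1),\qquad q=\alpha\mathsf E(T-h)^2.\tag{15}$$

To prove this, put $\lambda_i=\beta a_i\sigma'(z_i)$. Integration by parts in $x$, under the unrestricted Gibbs measure, gives $m=W^T\langle\lambda\rangle$ and $\langle|x|^2\rangle=n+\sum_i\langle z_i\lambda_i\rangle$. Hence

$$q_N=\frac1n\sum_i\langle z_i\rangle\langle\lambda_i\rangle,\qquad c_N=1+\frac1n\sum_i\big(\langle z_i\lambda_i\rangle-\langle z_i\rangle\langle\lambda_i\rangle\big).$$

By Cauchy–Schwarz, the neurons with $|a_i|>A$ contribute an amount that vanishes as $A\to\infty$. So Theorem 1(ii) applies to both sums.

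Under $\pi_{h,a}$, integration by parts shows that $\lambda=\beta a\sigma'(z)$ has mean $(T-h)/c$ and has covariance $v-1$ with $z$. This gives the first equation in (15), together with $qc=\alpha\mathsf E[T(T-h)]$. The identity $\mathsf E[h(T-h)]=q\,\mathsf E(v-1)$ then gives the second.

By (12), (15) and Cauchy–Schwarz, we have $c\le1+\sqrt\alpha$.

### 5.3 Shallow Tanh Networks: Proof of Theorem 2(c)

If $s$ stays bounded, the argument of Section 5.1 applies. So assume $s\to\infty$. Then $\varepsilon\to0$ and $q/s^2\to1$. Let $\chi=\lim\beta c/s^2\in[0,\infty]$.

*Case $\chi=0$.* We have $(T-h)^2\le2c\,\mathrm{KL}(\pi_{h,a}\,|\,\mathcal N(h,c))\le4\beta c|a|$. So (15) gives $q/s^2\to0$, a contradiction.

*Case $0<\chi<\infty$.* Here $U_\beta\to\chi\operatorname{sign}(t)$ boundedly, and uniformly away from zero. Laplace's method still applies, with $\Psi$ the lower semicontinuous version of $t^2/2-a\chi\operatorname{sign}(t)$. This function is not convex for $a\ne0$, which contradicts Lemma 6 as in Section 4.2.

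*Case $\chi=\infty$.* For $a>0$, (13) with $r=s$ gives $\int\tanh\,d\pi_{h,a}\to1$. So the probability that $a>0$ and $z<0$ tends to zero. By Cauchy–Schwarz and $\mathsf Ez^2\le Cs^2$, the negative part of $T/s$ tends to zero in probability on $\{a>0\}$.

Thus $|T-h|/s\ge|\eta|-o(1)$ on $\{a>0,\eta<0\}$, and by symmetry also on $\{a<0,\eta>0\}$. Fatou's lemma and (15) give

$$1=\lim q/s^2\ge\alpha/2,$$

which contradicts $\alpha>2$. ∎

### 5.4 Shallow Sine Networks: Proof of Theorem 2(d)

The functions $T-h$ and $v$ are now $2\pi$-periodic in $h$. By symmetry it is enough to consider $a>0$. Let $\mathcal L=\pi/2+2\pi\mathbb Z$ be the set of maxima of $\sin$.

*Case $c\to0$.* Then $q$ is bounded below, so $h$ modulo $2\pi$ has a density bounded below. Apply the argument of Section 4.2 without rescaling, so that $\varepsilon=c$ and $U_\beta=\beta c\sin$. Periodicity and (12) give the $L^2_{\rm loc}$ bound.

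If $\beta c\to\chi<\infty$, then $\Psi=t^2/2-a\chi\sin t$, which is not convex for $a>1/\chi$. If $\beta c\to\infty$, then after subtracting constants $\Psi$ equals $t^2/2$ on $\mathcal L$ and $+\infty$ elsewhere. Either outcome contradicts Lemma 6.

*Case $\lim c>0$.* We keep the names $c$ and $q\in[0,\infty]$ for the limits. The measure $\pi_{h,a}$ converges to the distribution on $\mathcal L$ with weights proportional to $e^{-(z-h)^2/2c}$. Put $\vartheta=h-\pi/2$. The Fourier series for the logarithmic derivative of Jacobi's theta function [17, §20.5] gives the limits

$$T-h=c\sum_{k\ge1}\frac{(-1)^k\sin k\vartheta}{\sinh(kc/2)},\qquad v-1=c\sum_{k\ge1}\frac{(-1)^kk\cos k\vartheta}{\sinh(kc/2)}.$$

By (12), $v$ is uniformly integrable, so the first equation of (15) passes to the limit. By Fatou's lemma, so do (5) and the inequality $q\ge\alpha\mathsf E(T-h)^2$. We derive a contradiction in three steps.

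First,

$$\mathsf E(v-1)=c\sum_{j\ge1}(-1)^j\,\frac{2j\,e^{-2j^2q}}{\sinh(jc)}\le0,$$

because the terms alternate and decrease in size. Hence $c\le1$, and $c/\sinh(c/2)>1.9$.

Second, suppose $q\le1$. Another alternating series, together with $\sinh3t\ge3\sinh t$, gives

$$\mathsf E[T-h\mid a>0]\ge\frac c{\sinh(c/2)}\,e^{-q/2}\Big(1-\frac{e^{-4q}}3\Big)>1.9\cdot0.6.$$

For the last inequality, the factor depending on $q$ is log-concave and exceeds $0.6$ at both $q=0$ and $q=1$. It follows that $q\ge1.14^2\alpha>1$, a contradiction. So $q>1$.

Third, $(v-1)^2$ is even in $\vartheta$. The symmetrized density of $\vartheta$ modulo $2\pi$ is

$$\frac1{2\pi}\Big(1+2\sum_{j\ge1}(-1)^je^{-2j^2q}\cos2j\vartheta\Big)>\frac{0.72}{2\pi}.$$

Keeping only the term $k=1$ in Parseval's identity gives

$$\mathsf E(v-1)^2>0.72\cdot\frac{1.9^2}{2}>1.$$

This contradicts (5) when $\alpha\ge1$. ∎

## 6 Conclusion

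Theorem 2 answers the question of the introduction at low temperature, and it has a direct meaning in input space. If $V_N$ is bounded below, then with positive probability some unit projection of $y/\sqrt n$ has variance bounded below. With high probability this projection is bounded on almost all of the Gibbs mass, and $y$ is a Lipschitz function of $x$. So for some $\delta>0$, with probability at least $\delta$, there are two sets of inputs at distance at least $\delta\sqrt N$, each with Gibbs mass at least $\delta$.

Several questions remain open. We prove that (5) is necessary, not that it is sufficient. For $L\ge2$ we expect a stronger condition involving all the layers. We do not compute the free energy or decide whether the symmetry breaking is full.

Our $\beta_0$ is not explicit. In case (b) it may be very large, since the argument uses neurons with large output weights. There is therefore no conflict with the numerics of [1] at moderate temperatures. Shallow tanh networks with $\alpha\le2$ and the cubic shaped activations of [1] are not covered.

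## Appendix A. Counting Outliers

We prove Lemma 3 using Gordon's inequality [18], in the form given in [19]. Let $\mathbf g\in\mathbb R^n$ and $\mathbf g'\in\mathbb R^p$ be independent standard Gaussian vectors. Let $(u,z)$ and $\lambda$ range over compact sets, and let $\psi(u,z,\lambda)$ be continuous. Then

$$\mathbb P\Big(\max_{u,z}\min_\lambda\big[\sqrt n\,\lambda\cdot Wu+\psi\big]\ge t\Big)\le2\,\mathbb P\Big(\max_{u,z}\min_\lambda\big[|\lambda|\,\mathbf g\cdot u+|u|\,\mathbf g'\cdot\lambda+\psi\big]\ge t\Big).$$

No convexity is required for this inequality.

**A fixed choice of weights.** Write $M_D=\sum_iD_iw_iw_i^T$ and $\Omega_D=\mu+n^{-1}\sum_i\mu D_i/(\mu-D_i)$. Fix $\Lambda>1+\sqrt\alpha$ and a large constant $B$. Take

$$|u|=1,\qquad|z|\le\Lambda\sqrt n,\qquad|\lambda|\le B\sqrt n,\qquad\psi=\sum_iD_iz_i^2-\lambda\cdot z.$$

On $\{\|W\|\le\Lambda\}$, the choice $z=\sqrt n\,Wu$ shows that the first max–min is at least $n\lambda_{\max}(M_D)$. The second is at most

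$$\max_z\Big[\sum_iD_iz_i^2-B\sqrt n\,\big(|z-\mathbf g'|-|\mathbf g|\big)_+\Big].$$

Completing a square gives

$$D_iz_i^2\le\frac{\mu D_i}{\mu-D_i}\,g_i'^2+\mu(z_i-g_i')^2.$$

With high probability $B\sqrt n\ge\mu(|z-\mathbf g'|+|\mathbf g|)$ for all allowed $z$. The maximum is then at most

$$\sum_i\frac{\mu D_i}{\mu-D_i}\,g_i'^2+\mu|\mathbf g|^2=n\Omega_D+o(n).$$

So for large $n$, uniformly in $D$, the set

$$\mathcal A_D=\{W:\|W\|\le\Lambda,\ \lambda_{\max}(M_D)\le\Omega_D+\varepsilon/3\}$$

has probability at least $1/2$.

**All choices at once.** Choose a finite grid $\mathcal D\subset[b_-,b_+]$ so fine that, when $\|W\|\le\Lambda$, rounding $D$ to $\mathcal D^p$ changes each of $M_D$ (in operator norm) and $\Omega_D$ by at most $\varepsilon/6$.

By Gaussian isoperimetry, $W$ lies at Frobenius distance more than $t$ from $\mathcal A_D$ with probability at most $e^{-nt^2/2}$. Choose a constant $t$ with $|\mathcal D|^pe^{-nt^2/2}\to0$. Then with high probability $\|W\|\le\Lambda$, and for every $D\in\mathcal D^p$ there is $W'\in\mathcal A_D$ with $\|W-W'\|_F\le t$.

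The matrices $M_D$ built from $W$ and from $W'$ differ by at most $2\Lambda t\max|b_\pm|$ in Frobenius norm. By the Hoffman–Wielandt inequality, at most $(6\Lambda t\max|b_\pm|/\varepsilon)^2$ eigenvalues of $M_D$ exceed $\Omega_D+2\varepsilon/3$. Undoing the rounding proves the lemma. ∎

## Appendix B. A Priori Bounds

We prove Lemma 5. Let $\beta\ge1$, and let $Z_\beta$ be the average of $e^{-\beta H}$ over a standard Gaussian input.

**Confinement.** Outside an event of exponentially small probability, the norms $\|W^{(\ell)}\|$ and $|a|/\sqrt N$ are bounded by a constant. Then

$$|y|\le C(\sqrt N+|x|),\qquad|H|\le C\sqrt N(\sqrt N+|x|).$$

Jensen's inequality gives $Z_\beta\ge e^{-C\beta N}$. So, for $C'$ large, the set $\{|x|>C'\beta\sqrt N\}$ has Gibbs mass at most $e^{-N}$. The same estimate bounds all Gibbs moments of $|x|/\sqrt N$ by polynomials in those norms. Hence the exceptional sets do not affect the limits. In case (b), $|y|^2\le\|\sigma\|_\infty^2n$ holds always. This proves part 1.

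**Energy and variance.** Let $F(\beta)=\mathbb E\log Z_\beta$ and $e(\beta)=F'(\beta)/p=\mathbb E\langle-H\rangle/p$. The function $F$ is convex and nonnegative, with $F(0)=0$. Gaussian integration by parts in $a$ gives

$$e(\beta)=\frac\beta{2p}\,\mathbb E\big\langle|y^{(L)}(x^1)-y^{(L)}(x^2)|^2\big\rangle\le C\beta\,\mathbb Ec_N+o(1).\tag{16}$$

For part 2 it is therefore enough to bound $e(\beta)$ below by a constant, and by a constant times $\beta$ in case (a).

**A lower bound at $\beta=1$.** Let $P_0$ be the joint law of the weights and two independent Gaussian inputs. Given one layer, the coordinates of the next are independent and sub-Gaussian. So the $2\times2$ overlap matrices concentrate, with exponentially small failure probability, around the usual Gaussian kernel recursion started at the identity.

Every matrix in this recursion is nonsingular. Indeed, if $(z,z')$ has full support and $\sigma$ is continuous and nonconstant, then $\sigma(z)=\pm\sigma(z')$ cannot hold almost surely. Hence, for some $\delta>0$, the event

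$$\mathcal B=\{|y^{(L)}(x^1)-y^{(L)}(x^2)|^2\le\delta p\}$$

satisfies $P_0(\mathcal B)\le e^{-\delta p}$.

Let $P_1$ be the joint law of the weights and two Gibbs samples at $\beta=1$. Then $\mathrm{KL}(P_1|P_0)=2\big(pe(1)-F(1)\big)\le2pe(1)$. The entropy inequality, and Markov's inequality with (16), give

$$P_1(\mathcal B)\le\frac{2pe(1)+\log2}{\delta p},\qquad P_1(\mathcal B^c)\le\frac{2e(1)}\delta.$$

These probabilities sum to one, so $e(1)\ge\delta/5$ for large $N$. By convexity, $e(\beta)\ge\delta/5$ for all $\beta\ge1$.

**Case (a).** Let $H_0$ be the network with the same weights and activation $\max(t,\kappa t)$. It is positively homogeneous, and induction on the layers gives $\mathbb E\sup_x|H-H_0|\le CN$.

Draw $x$ from the Gibbs measure of $H_0$ at $\beta=1$. For $t\ge1$, use the law of $tx$ as a trial measure in the Gibbs variational principle for $Z_\beta$. Its expected relative entropy with respect to the standard Gaussian is at most $Ct^2N$. The lower bound on $e(1)$, applied to $H_0$, gives

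$$F(\beta)\ge\beta tp\,\delta/5-C\beta N-Ct^2N.$$

Take $t$ to be a small constant times $\beta$. Then $F(\beta)\ge\delta'\beta^2p$ for some $\delta'>0$ and all large $\beta$. By convexity, $e(\beta)\ge F(\beta)/(\beta p)\ge\delta'\beta$. Together with (16), this proves part 2. ∎
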